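\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ti}{\tilde}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Real}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[A Quantitative Ces\`aro--Nevai Theorem]{A Quantitative Ces\`aro--Nevai Theorem\\ for Infinite Gap Sets}
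\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Jacobi matrix which is regular for a compact set $\fre\subset\bbR$ of positive
Lebesgue measure approaches the reflectionless matrices of $\fre$ in the Ces\`aro sense, and we
bound the rate. For Parreau--Widom sets the bound is of optimal order. For instance, if the
spectrum is $\fre$, the sum of the first $N$ squared distances is at most a constant times
$1+\log_+(\ca(\fre)^N/a_1\cdots a_N)$.
\end{abstract}

\maketitle

\section{Introduction and Background}\label{s1}

Let $J$ be a bounded half-line Jacobi matrix with parameters $\{a_n,b_n\}_{n=1}^\infty$, $a_n>0$.
Its monic and orthonormal polynomials are $P_n$ and $p_n=P_n/(a_1\cdots a_n)$, and the zeros of
$p_N$ are $x_1^{(N)},\dots,x_N^{(N)}$. A compact set $\fre\subset\bbR$ of Lebesgue measure
$\abs{\fre}>0$ has a capacity $\ca(\fre)>0$, an equilibrium measure $\rho_\fre$, and a Green's function
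\[
g_\fre(z)=\int\log\abs{z-x}\,d\rho_\fre(x)-\log\ca(\fre)\geq0
\]
(see \cite{Ran}). One calls $J$ \emph{regular} for $\fre$ \cite{StT,Sim07} when
\begin{equation}\label{reg}
\sigma_\ess(J)=\fre,\qquad (a_1\cdots a_N)^{1/N}\to\ca(\fre).
\end{equation}

Simon \cite{Sim09} discovered that regularity for $[-2,2]$ forces the Ces\`aro means of
$\abs{a_n-1}+\abs{b_n}$ to tend to zero. For other sets, the free matrix is replaced by the family
$\calT_\fre$ of two-sided Jacobi matrices $K=\{\ti a_n,\ti b_n\}$ which have $\sigma(K)\subset\fre$
and are reflectionless on $\fre$, that is,
\[
\Real\langle\delta_n,(K-x-i0)^{-1}\delta_n\rangle=0\quad\text{for all $n$ and a.e.\ $x\in\fre$.}
\]
For a finite gap set this is the isospectral torus. Following \cite{Sim09}, put
\[
d_m(J,\calT_\fre)=\inf_{K\in\calT_\fre}\sum_{k=0}^\infty
e^{-k}\bigl(\abs{a_{m+k}-\ti a_{m+k}}+\abs{b_{m+k}-\ti b_{m+k}}\bigr),
\]
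and say that $J$ lies in the \emph{Ces\`aro--Nevai class} $CN(\fre)$ if
\begin{equation}\label{CN}
\frac1N\sum_{m=1}^N d_m(J,\calT_\fre)\to0.
\end{equation}

Simon conjectured that \eqref{reg} implies \eqref{CN} for finite gap sets, and proved this for
periodic spectra with all gaps open. Kr\"uger \cite{Kr} used Kotani theory to prove the conjecture
when $\inf a_n>0$. Under that hypothesis, his theorem that almost all right limits are
reflectionless applies to general sets as well. But regular matrices can have $\inf a_n=0$. The
full conjecture was proved by Eichinger--Luki\'c--Young \cite{ELY} by means of the GMP matrices of
Yuditskii \cite{Yud}, whose bandwidth grows with the number of gaps. These theorems do not state a
rate in \eqref{CN}.

We first remove both the restriction on the gaps and the restriction on the $a_n$.

\begin{theorem}\label{T1}
Let $\fre\subset\bbR$ be compact with $\abs{\fre}>0$. Every $J$ that is regular for $\fre$ lies in
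$CN(\fre)$.
\end{theorem}

When $\abs{\fre}=0$, the reflectionless condition is vacuous, so this is the natural generality.
Our main result gives the sharp rate. Recall that $\fre$ is a \emph{Parreau--Widom set} if
$g_\fre$ is continuous on $\bbC$ and
\[
W(\fre):=\sum_I\max_I g_\fre<\infty,
\]
where $I$ runs over the bounded gaps of $\fre$. Such sets have positive measure. They include finite
gap sets and all sets homogeneous in the sense of Carleson, among which are Cantor sets
(see \cite{Chr12,Chr19}).

\begin{theorem}\label{T2}
Let $\fre$ be a Parreau--Widom set and $R>0$. There is $C=C(\fre,R)$ such that, for every Jacobi
matrix with $\norm{J}\leq R$ and every $N\geq1$,
\begin{equation}\label{main}
\sum_{m=1}^N d_m(J,\calT_\fre)^2\leq
C\biggl[1+\log_+\frac{\ca(\fre)^N}{a_1\cdots a_N}+\sum_{j=1}^N g_\fre(x_j^{(N)})\biggr].
\end{equation}
\end{theorem}

Nothing is assumed here about the spectrum of $J$. If $J$ is regular for $\fre$, the right side is
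$o(N)$. Under a Blaschke condition, the last sum is bounded:

\begin{corollary}\label{C3}
Let $\fre$ be a Parreau--Widom set. Suppose that $\sigma_\ess(J)=\fre$ and
$\sum_{E\in\sigma(J)\setminus\fre}g_\fre(E)<\infty$. Then
\[
\sum_{m=1}^N d_m(J,\calT_\fre)^2=O\biggl(1+\log_+\frac{\ca(\fre)^N}{a_1\cdots a_N}\biggr).
\]
In particular, if also $\limsup a_1\cdots a_N/\ca(\fre)^N>0$, then
\begin{equation}\label{l2}
\sum_{m=1}^\infty d_m(J,\calT_\fre)^2<\infty.
\end{equation}
\end{corollary}

All three statements come from one inequality. Define
\[
L_N(J,\fre)=\int_\fre\log_+\abs{p_N(x)}\,dx+\sum_{j=1}^N g_\fre(x_j^{(N)}).
\]

\begin{theorem}\label{T4}
Let $\fre\subset\bbR$ be compact with $\abs{\fre}>0$, and let $R>0$. There are $q\geq2$ and $C$,
depending only on $\fre$ and $R$, such that for $\norm{J}\leq R$ and $N\geq1$,
\begin{equation}\label{gen}
\sum_{m=1}^N d_m(J,\calT_\fre)^q\leq C\,(1+L_N(J,\fre)).
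\end{equation}
If $\fre$ is a Parreau--Widom set, one can take $q=2$.
\end{theorem}

\begin{remarks}
1. Already for $\fre=[-2,2]$, the power $2$ in \eqref{main} cannot be lowered and the order of the
right side is attained; see Section~\ref{s6}. We do not know whether $q=2$ works for every set of
positive measure.

\smallskip
2. By Christiansen's Szeg\H{o} theorem \cite{Chr12}, the hypotheses leading to \eqref{l2} describe the
Szeg\H{o} class of $\fre$. For one interval, for periodic spectra with all gaps open, and for finite
gap sets, \eqref{l2} follows from the theorems of Killip--Simon \cite{KS}, Damanik--Killip--Simon
\cite{DKS}, and Yuditskii \cite{Yud}, respectively. With infinitely many gaps, $d_m\to0$ follows from
Remling \cite{Rem}. If the direct Cauchy theorem holds, $J$ is even asymptotic to a single element of
$\calT_\fre$ \cite{PY,Chr19}. Square summability appears to be new for infinite gap sets, and we
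do not need the direct Cauchy theorem. We make no claim about the stronger conjecture in \cite{Chr19}
that the difference from that single element is in $\ell^2$.
\end{remarks}

The proof runs as follows. We approximate $\fre$ by finite gap sets and keep every constant
independent of the number of gaps. For each $n$, we cut $J$ at site $n$ and continue it by an element
of the isospectral torus. That element is chosen so that its left Weyl function agrees with
$P_n/P_{n-1}$ at one point of each gap (Section~\ref{s2}). For this choice, a telescoping sum rule
bounds the reflection coefficients between consecutive continuations (Section~\ref{s3}).
Sections~\ref{s4} and~\ref{s5} pass from reflection coefficients to Jacobi parameters, and
Section~\ref{s6} completes the proofs.

Several ingredients are borrowed. Step-by-step sum rules with terms of one sign are due to
Killip--Simon \cite{KS}, and the use of an auxiliary pole in each gap is due to Yuditskii \cite{Yud}.
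Our continuations are analogs of the classical Bernstein--Szeg\H{o} approximations. Weyl functions are
compared in the hyperbolic metric in \cite{Rem}, following Breimesser and Pearson. For finite gap
approximation of reflectionless matrices see \cite{PR}, and for Poisson--Jensen estimates under the
Parreau--Widom condition see \cite{SY,PY,Chr12}. What we add is the choice of the continuation by
interpolation, and the uniform estimates that it makes possible.

\section{Finite Gap Sets}\label{s2}

This section fixes notation and proves three lemmas. Enlarging $R$, we assume that
$\fre\subset[1-R,R-1]$ and $\norm{J}\leq R$. Throughout, $\frf$ is one of the sets
$\frf_i=\{x\in\bbR:\dist(x,\fre)\leq1/i\}$, $i=1,2,\dots$, so
\[
\fre\subset\frf=[\alpha_1,\beta_1]\cup\dots\cup[\alpha_{\ell+1},\beta_{\ell+1}]\subset[-R,R],
\qquad \alpha_1<\beta_1<\alpha_2<\cdots.
\]
We write $g=g_\frf\leq g_\fre$ and $d\rho_\frf=\rho'\,dx$. \emph{Positive constants $C,c$ may change
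from line to line, but depend only on $\fre$ and $R$.} The Cauchy transform of a measure $\nu$ is
$\int(x-z)^{-1}d\nu(x)$. Values on $\bbR$ are boundary values from the upper half-plane $\bbC_+$.
By $\ord_x$ we mean the order of vanishing at $x$, which is negative at a pole.

Let $A$ be a finite, half-line, or two-sided Jacobi matrix with a marked site $n$. Its left and right
functions are
\begin{align*}
h(z)&=z-b_n+a_{n-1}^2\langle\delta_{n-1},(A_{<n}-z)^{-1}\delta_{n-1}\rangle,\\
M(z)&=a_n^2\langle\delta_{n+1},(A_{>n}-z)^{-1}\delta_{n+1}\rangle,
\end{align*}
where $A_{<n}$, $A_{>n}$ are the restrictions to the two sides of $n$, and an empty side contributes
zero. These functions determine $A$, and we write $A=[h,M]$. The left function of one matrix can be
paired with the right function of another. We have
$\langle\delta_n,(A-z)^{-1}\delta_n\rangle=-1/(h+M)$.

Suppose $h$ and $M$ are meromorphic near $x\in\bbR$. Then $x$ is an eigenvalue of $A$ exactly when
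either $(h+M)(x)=0$ or both functions have a pole at $x$; the second case is that of an eigenvector
vanishing at $n$. Real zeros and poles of Herglotz functions are simple, so
\begin{equation}\label{ord}
\ord_x(h+M)=\mathbf 1_{\{x\in\sigma([h,M])\}}-\mathbf 1_{\{h(x)=\infty\}}-\mathbf 1_{\{M(x)=\infty\}}.
\end{equation}

Every matrix below has entries bounded by $R$, and so has norm at most $3R$. The exponential
representation of $h+M$ therefore reads
\begin{equation}\label{exp}
\log\frac{h(z)+M(z)}{z+3R}=\frac1\pi\int_{-3R}^{3R}\frac{\arg(h+M)(x)}{x-z}\,dx,
\end{equation}
with the argument in $[0,\pi]$. Since the Hilbert transform is bounded on $L^2$,
\begin{equation}\label{logb}
\int_{-R}^R\bigl\lvert\log\abs{h+M}\bigr\rvert\,dx\leq C.
\end{equation}
We also use Kolmogorov's theorem \cite[Ch.~III]{Gar}: the Cauchy transform $Y$ of a signed measure
$\nu$ of total variation $\norm\nu$ obeys
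\begin{equation}\label{Kol}
\int_{-R}^R\abs{Y}^{1/2}dx\leq C\norm{\nu}^{1/2}.
\end{equation}

Next we recall the description of $\calT_\frf$ (see \cite[Ch.~8]{Tes}). Let
$Q(z)=\prod_j(z-\alpha_j)(z-\beta_j)$, with $\sqrt Q$ analytic off $\frf$ and asymptotic to
$z^{\ell+1}$. For any $\mu_j\in[\beta_j,\alpha_{j+1}]$, $1\leq j\leq\ell$, the function
\begin{equation}\label{G}
G(z)=-\frac{\prod_{j=1}^\ell(z-\mu_j)}{\sqrt{Q(z)}}
\end{equation}
equals $i\abs G$ on $\frf$ and is the Cauchy transform of the probability measure
$\pi^{-1}\abs G\,dx$ on $\frf$. The Cauchy transform $F$ of $\rho_\frf$ has this form, with the $\mu_j$
at the critical points of $g$, and $F=-g'$ on $\bbR\setminus\frf$. Since $\rho_\frf\geq\rho_{[-R,R]}$
on $\frf$,
\begin{equation}\label{rholow}
\abs F=\pi\rho'\geq1/R\quad\text{on }\frf.
\end{equation}

Elements $K\in\calT_\frf$ correspond bijectively to choices of the $\mu_j$ and of signs
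$\epsilon_j=\pm$, the sign being ignored when $\mu_j$ is an endpoint of its gap. Thus each pair
$(\mu_j,\epsilon_j)$ runs over a circle. With site $0$ marked, $K=[M_-,M_+]$, where
\begin{align}
M_+(z)&=\int_\frf\frac{dx}{2\pi\abs{G(x)}(x-z)}+\sum_{\epsilon_j=+}\frac{c_j}{\mu_j-z},\label{Mp}\\
M_-(z)&=z-\ti b_0+\int_\frf\frac{dx}{2\pi\abs{G(x)}(x-z)}+\sum_{\epsilon_j=-}\frac{c_j}{\mu_j-z}.\label{Mm}
\end{align}
Here $c_j=\abs{Q(\mu_j)}^{1/2}/\prod_{k\neq j}\abs{\mu_j-\mu_k}$ and
$\ti b_0=\frac12\sum(\alpha_j+\beta_j)-\sum\mu_j$. The functions $M_\pm$ are rational in $z$ and
$\sqrt Q$, have no common pole in the gaps, and satisfy
\begin{equation}\label{refl}
M_++M_-=-1/G,\qquad M_-=-\overline{M_+}\ \text{ on }\frf.
\end{equation}
The measure in \eqref{Mp} has mass $\ti a_0^2$, and $\int_\frf\abs G\,dx=\pi$. By the Schwarz
inequality and shift invariance of $\calT_\frf$,
\begin{equation}\label{amin}
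\ti a_k\geq a_{\min}:=\abs{\fre}/(\sqrt2\,\pi)\quad\text{for all }k.
\end{equation}

\begin{lemma}\label{Llim}
$d_m(J,\calT_\fre)\leq\liminf_{i\to\infty}d_m(J,\calT_{\frf_i})$.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that an entrywise limit $K$ of elements of $\calT_{\frf_i}$, along
a subsequence, lies in $\calT_\fre$. By \eqref{amin}, $K$ has positive off-diagonal entries. The
convergence is strong, so $\sigma(K)\subset\bigcap\frf_i=\fre$ and the diagonal resolvent entries
converge on $\bbC_+$. Their arguments are uniformly bounded harmonic functions, so the boundary values
of the arguments converge weak-$*$ in $L^\infty(\bbR)$. These equal $\pi/2$ a.e.\ on $\fre$, and hence
so does the limit.
\end{proof}

\begin{lemma}\label{Lint}
Given $y_j\in(\beta_j,\alpha_{j+1})$ and $t_j\in\bbR$, $1\leq j\leq\ell$, there is $K\in\calT_\frf$
with $M_-(y_j)=t_j$ for all $j$.
\end{lemma}

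\begin{proof}
From the $j$th circle remove the short arc $\{(\mu_j,-):\abs{\mu_j-y_j}<\varepsilon\}$. What remains of
the torus is a closed $\ell$-dimensional cube. By \eqref{Mm}, each $M_-(y_j)$ is a continuous real
function on it. Indeed, $c_k\to0$ as $\mu_k$ tends to an endpoint of its gap, and on $\frf$ the
functions $1/\abs G$ are dominated by a fixed multiple of $\abs Q^{-1/2}$.

On the two opposite faces $(\mu_j,\epsilon_j)=(y_j\pm\varepsilon,-)$ we have
$M_-(y_j)=\pm c_j/\varepsilon+O(1)$, with $c_j$ bounded away from zero, uniformly in the other
coordinates as $\varepsilon\downarrow0$. So for small $\varepsilon$, $M_-(y_j)-t_j$ has opposite signs
on these faces. The Poincar\'e--Miranda theorem gives a common zero of the $\ell$ functions.
\end{proof}

\begin{lemma}\label{Lg}
Let $I$ be a bounded gap of $\frf$, $g_I=\max_Ig$, and $c_0=1/(3R)$. Then on $I$,
\begin{equation}\label{gineq}
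-gg''\geq(g')^2+c_0^2,\qquad g^2\bigl((g')^2+c_0^2\bigr)\geq c_0^2g_I^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in I$ and put
\[
\Theta(z)=\int\log(z-t)\,d\rho_\frf(t)-\log\ca(\frf)-i\pi\rho_\frf((x,\infty)).
\]
This function is analytic on $\bbC_+$, continuous up to $\bbR$, and of logarithmic growth. For real
$t$, we have $\Theta(t)=g(t)-i\pi\operatorname{sgn}(t-x)\,m(t)$, where $m(t)$ is the $\rho_\frf$-mass
between $x$ and $t$. In particular, $\Theta=g$ on $I$. Reflect $\Theta^2$ across $I$ and apply Cauchy's
formula:
\[
(g^2)''(x)=\frac2\pi\int_{\bbR\setminus I}\frac{\Ima(\Theta(t)^2)}{(t-x)^3}\,dt
=-4\int_{\bbR\setminus I}\frac{g(t)m(t)}{\abs{t-x}^3}\,dt.
\]
For $t\geq2R$, we have $g(\pm t)\geq g_{[-R,R]}(2R)>1$ and $m(t)+m(-t)=1$. Thus
\[
(g^2)''(x)\leq-4\int_{2R}^\infty(t+R)^{-3}dt=-2c_0^2,
\]
which is the first inequality. It follows that the derivative of $g^2((g')^2+c_0^2)$, namely
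$2gg'((g')^2+c_0^2+gg'')$, is $\leq0$ where $g'>0$ and $\geq0$ where $g'<0$. So this function is
smallest at the critical point of $g$, which gives the second inequality.
\end{proof}

\section{A Sum Rule}\label{s3}

Fix $J$, $N$, and $\frf$. Here we construct the continuations of $J$ and bound the reflection
coefficients between them.

Let $G_0$ and $G_1$ be the functions \eqref{G} with all $\mu_j=\beta_j$ and with all
$\mu_j=\alpha_{j+1}$, respectively. For $(s,t)\in[0,1]^2$, put
\[
\Phi=F+sG_0+tG_1,\qquad d\lambda=\frac{dx}{\pi\abs\Phi}\ \text{ on }\frf.
\]
On $\frf$, $\Phi=i\abs\Phi$ and $\abs\Phi\geq\abs F$. Hence
\begin{equation}\label{lam}
d\lambda\leq R\,dx,\qquad\int_\frf\abs\Phi\,dx\leq3\pi.
\end{equation}
In the $j$th bounded gap, $\Phi$ increases from $-\infty$ to $+\infty$, so it has one zero $y_j$ there.
The $y_j$ are all the zeros of $\Phi\sqrt Q$, a polynomial of degree $\ell$.

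Each component of $\bbR\setminus(\frf\cup\{y_1,\dots,y_\ell\})$ has exactly one endpoint in $\frf$.
For $y$ in such a component, let $I_y$ be the interval from that endpoint to $y$, and set
\[
U(y)=\int_{I_y}\frac{dx}{\abs{\Phi(x)}}.
\]
Put $U=0$ on $\frf\cup\{y_1,\dots,y_\ell\}$. This will be the weight of an eigenvalue at $y$. It diverges
logarithmically as $y\to y_j$, and the parameters $s,t$ serve to move the $y_j$ away from the zeros of
$p_N$.

\begin{lemma}\label{Lst}
There is $(s,t)\in[0,1]^2$ such that no $y_j$ is a zero of any $P_n$, and
\[
\sum_{j=1}^NU(x_j^{(N)})\leq C\sum_{j=1}^Ng(x_j^{(N)}).
\]
\end{lemma}

\begin{proof}
For fixed $y$ in a bounded gap, $\Phi(y)=0$ defines a line in the $(s,t)$-plane. So the first
requirement excludes only a null set, and it is enough to show
\begin{equation}\label{avg}
\iint U(y)\,ds\,dt\leq Cg(y),\qquad y\in[-R,R]\setminus\frf.
\end{equation}
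On $[-R,R]\setminus[\alpha_1,\beta_{\ell+1}]$, the functions $F,G_0,G_1$ have the same sign, so
$\abs\Phi\geq\abs{g'}\geq1/(2R)$. Thus $1/\abs\Phi\leq4R^2\abs{g'}$, and $U\leq4R^2g$ there.

Now let $y$ lie in a bounded gap $I$, with $u:=\abs{\Phi(y)}\neq0$. Put $v_0=g'(y)$ and
$B=1+\abs{v_0}$. Both $-g'$ and $\Phi+g'=sG_0+tG_1$ are nondecreasing on $I$, so
\[
\abs{\Phi(x)}=u+\abs{\Phi(x)-\Phi(y)}\geq u+\abs{g'(x)-v_0},\qquad x\in I_y.
\]
Substitute $v=g'(x)$ and use the first inequality in \eqref{gineq}:
\[
U(y)\leq g_I\int_\bbR\frac{dv}{(v^2+c_0^2)(u+\abs{v-v_0})}.
\]
The region $\abs{v-v_0}\geq B/2$ contributes at most $C/B$ to the integral. In the remaining region
$1+\abs v\geq B/2$, so it contributes at most $CB^{-2}\log(1+B/u)$. The second inequality in
\eqref{gineq} gives $g_I\leq CBg(y)$. Therefore
\[
U(y)\leq Cg(y)\bigl(1+\log_+(1/\abs{\Phi(y)})\bigr).
\]
Finally, $\abs{G_0(y)G_1(y)}=\abs{(y-\alpha_1)(y-\beta_{\ell+1})}^{-1}\geq R^{-2}$. So $\Phi(y)$ is an
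affine function of $(s,t)$ whose slope in one of the variables has modulus at least $1/R$. Hence
$\iint\log_+(1/\abs{\Phi(y)})\,ds\,dt\leq2R$, and \eqref{avg} follows.
\end{proof}

Fix such a pair $(s,t)$. The left function of $J$ at site $n$ is $h_n=P_n/P_{n-1}$. It is finite and
nonzero at each $y_j$, and
\begin{equation}\label{hrec}
h_{n+1}=z-b_{n+1}-a_n^2/h_n.
\end{equation}
By Lemma~\ref{Lint}, for each $n\geq1$ we can choose $K_n=[M_n^-,M_n]\in\calT_\frf$ with
\begin{equation}\label{interp}
M_n^-(y_j)=h_n(y_j),\qquad j=1,\dots,\ell.
\end{equation}
Let $J^{(n)}=[h_n,M_n]$. This half-line matrix begins with the parameters
$b_1,a_1,\dots,a_{n-1},b_n$ of $J$ and continues with the parameters $\ti a_0,\ti b_1,\ti a_1,\dots$
of $K_n$. Marking site $n$ in $J^{(n+1)}$, we get $J^{(n+1)}=[h_n,M_n^*]$, where
\begin{equation}\label{Mstar}
M_n^*=\frac{-a_n^2}{z-b_{n+1}+M_{n+1}}.
\end{equation}
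We measure the change from $J^{(n)}$ to $J^{(n+1)}$ by
\begin{equation}\label{rn}
r_n=\frac{M_n^*-M_n}{M_n^*-\overline{M_n}}\ \text{ on }\frf,\qquad
\eta_n=\int_\frf\abs{r_n}\,dx.
\end{equation}
Since $\abs{r_n}<1$ in the interior of $\frf$, we have $\eta_n\leq2R$.

For a matrix $A$ with finitely many spectral points off $\frf$, write
$\mathcal E(A)=\sum_{y\in\sigma(A)\setminus\frf}U(y)\geq0$. All matrices in the next lemma are of this
kind, since their left and right functions are algebraic.

\begin{lemma}\label{LX}
Let $M$ be either $M_n^*$ or $0$, and let
\[
X=\frac{M_n^-+M}{h_n+M}\cdot\frac{h_n+M_n}{M_n^-+M_n}.
\]
Then
\begin{equation}\label{Xineq}
\int\log\abs X\,d\lambda\leq\mathcal E([h_n,M])-\mathcal E(J^{(n)}).
\end{equation}
\end{lemma}

\begin{proof}
First, neither denominator vanishes at a point $y_j$ (poles are allowed). For $M_n^-+M_n$ this follows
from \eqref{refl}, and for $h_n$ from Lemma~\ref{Lst}. By \eqref{hrec} and \eqref{Mstar},
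\begin{equation}\label{step}
h_n+M_n^*=\frac{h_n\,(h_{n+1}+M_{n+1})}{z-b_{n+1}+M_{n+1}}.
\end{equation}
If this vanished at $y_j$, then $M_n^*(y_j)=-h_n(y_j)$ would be finite and nonzero, and so would the
denominator in \eqref{step}. Then $h_{n+1}+M_{n+1}$ would vanish at $y_j$, contradicting \eqref{interp}
and \eqref{refl} for $K_{n+1}$.

By \eqref{interp}, each of the two fractions in $X$ is therefore analytic at $y_j$ with value $1$.
Define $\log X$ on $\bbC_+$ using the principal logarithms of the four Herglotz functions in $X$. A
difference of two such logarithms has imaginary part in $(-\pi,\pi)$, so it is the principal logarithm
of the quotient. Thus $\log X$ continues analytically to each $y_j$ and vanishes there. Likewise,
$\log X=O(z^{-3})$ at infinity, because
\[
X-1=\frac{(M-M_n)(h_n-M_n^-)}{(h_n+M)(M_n^-+M_n)}.
\]
By \eqref{exp}, $\log X\in H^2(\bbC_+)$. The function $1/\Phi$ is $O(z)$ at infinity, and is locally
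bounded up to $\bbR$ except for simple poles at the $y_j$. Hence $\Phi^{-1}\log X\in H^1(\bbC_+)$,
and its integral over $\bbR$ is zero. With $\xi=\pi^{-1}\Ima\log X$, the imaginary part of this
identity is
\[
\int\log\abs X\,d\lambda=\int_{\bbR\setminus\frf}\frac{\xi(x)}{\Phi(x)}\,dx.
\]

Off $\frf$, $\xi$ is a step function. It vanishes near each $y_j$ and near $\pm\infty$, and it jumps by
$-\ord_yX$ as $x$ increases through $y$. Consider a component of
$\bbR\setminus(\frf\cup\{y_1,\dots,y_\ell\})$. If its left endpoint is in $\frf$, then $\Phi<0$ on it
and $\xi(x)=\sum_{y>x}\ord_yX$, summed over $y$ in the component. If its right endpoint is in $\frf$,
then $\Phi>0$ and $\xi(x)=-\sum_{y<x}\ord_yX$. Consequently,
\begin{align*}
\int\log\abs X\,d\lambda&=-\sum_{y\in\bbR\setminus\frf}U(y)\ord_yX\\
&=\mathcal E([h_n,M])+\mathcal E(K_n)-\mathcal E(J^{(n)})-\mathcal E([M_n^-,M]),
\end{align*}
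where the last line uses \eqref{ord}, whose pole terms cancel. Since $\mathcal E(K_n)=0$ and
$\mathcal E\geq0$, we obtain \eqref{Xineq}.
\end{proof}

\begin{proposition}\label{Psum}
$\displaystyle\sum_{n=1}^{N-1}\eta_n^2\leq C\,(1+L_N(J,\frf))$.
\end{proposition}

\begin{proof}
Define
\[
w_n=\frac{\Ima M_n}{p_{n-1}^2\abs{h_n+M_n}^2}\ \text{ on }\frf,\qquad
S_n=-\int\log w_n\,d\lambda+2\mathcal E(J^{(n)}).
\]
By \eqref{refl}, $2\Ima M_n=\abs{M_n^-+M_n}$ on $\frf$. So \eqref{logb} and \eqref{lam} give
\begin{equation}\label{Sn}
\Bigl\lvert S_n-2\int\log\abs{p_{n-1}}\,d\lambda-2\mathcal E(J^{(n)})\Bigr\rvert\leq C.
\end{equation}

From \eqref{Mstar}, \eqref{step}, and $a_np_n=h_np_{n-1}$, we find
\[
w_{n+1}=\frac{\Ima M_n^*}{p_{n-1}^2\abs{h_n+M_n^*}^2}.
\]
From \eqref{refl} and \eqref{rn},
\[
1-\abs{r_n}^2=\frac{\Ima M_n^*}{\Ima M_n}\,\frac{\abs{M_n^-+M_n}^2}{\abs{M_n^-+M_n^*}^2}.
\]
Thus $w_{n+1}/w_n=(1-\abs{r_n}^2)\abs X^2$, with $X$ formed from $M=M_n^*$. By Lemma~\ref{LX}, the
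Schwarz inequality, and \eqref{lam},
\begin{equation}\label{tele}
S_{n+1}-S_n\geq-\int\log(1-\abs{r_n}^2)\,d\lambda\geq\int\abs{r_n}^2d\lambda\geq\frac{\eta_n^2}{3\pi^2}.
\end{equation}

It remains to bound $S_N-S_1$. By \eqref{Sn}, $S_1\geq-C$. Since $p_{N-1}=a_Np_N/h_N$ and $a_N\leq R$,
\eqref{logb} and \eqref{lam} give
\[
\int\log\abs{p_{N-1}}\,d\lambda\leq C+R\int_\frf\log_+\abs{p_N}\,dx.
\]
The eigenvalues of the finite matrix $[h_N,0]$ are the $x_j^{(N)}$. So Lemma~\ref{LX} with $M=0$,
together with \eqref{logb} and Lemma~\ref{Lst}, gives
\[
\mathcal E(J^{(N)})\leq C+\sum_jU(x_j^{(N)})\leq C+C\sum_jg(x_j^{(N)}).
\]
Hence $S_N\leq C(1+L_N(J,\frf))$ by \eqref{Sn}. Now sum \eqref{tele}.
\end{proof}

\section{From Reflection Coefficients to Jacobi Parameters}\label{s4}

In this section and the next, $n$ is fixed, and we show that $J^{(n+1)}$ is close to $J^{(n)}$ when
$\eta_n$ is small. We drop the index $n$ from $M_n,M_n^*,r_n,\eta_n$, and put $a=a_n$, $b=b_{n+1}$.

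Let $\ti a_k$ ($k\geq0$) and $\ti b_k$ ($k\geq1$) be the parameters of $J^{(n)}$ with index $n+k$, and
let $a_k^*,b_k^*$ be those of $J^{(n+1)}$. Then $a_0^*=a$, and all the other $\ti a_k,a_k^*$ are at
least $a_{\min}$. We must estimate
\[
D_0=\abs{\ti a_0-a},\qquad D_k=\abs{\ti a_k-a_k^*}+\abs{\ti b_k-b_k^*}\quad(k\geq1).
\]
Trivially, $D_k\leq3R$.

The functions $M$ and $M^*$ are Cauchy transforms of positive measures $\nu$ and $\nu^*$ on
$[-3R,3R]$, of masses $\ti a_0^2$ and $a^2$. For $k\geq1$, let $\theta_k$ and $\theta_k^*$ be their
orthonormal polynomials of degree $k-1$, and put
\begin{equation}\label{Ikl}
I_{k,l}=\int\theta_k\theta_l^*\,d(\nu-\nu^*)
=-\frac1{2\pi i}\oint_{\abs z=4R}\theta_k\theta_l^*\,(M-M^*)\,dz.
\end{equation}

\begin{lemma}\label{LI}
Let $\tau\geq0$ and $A\geq1$. If $a\abs{I_{k,l}}\leq\tau A^{k+l}$ whenever $\abs{k-l}\leq1$, then
$D_k\leq C\tau A^{2k+2}$ for all $k\geq0$.
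\end{lemma}

\begin{proof}
We may assume $\tau A^2\leq a_{\min}/2$, since $D_k\leq3R$. As
$a\abs{I_{1,1}}=\abs{\ti a_0^2-a^2}/\ti a_0\geq\abs{\ti a_0-a}$, we then have $a\geq a_{\min}/2$.
So $\abs{I_{k,l}}\leq C\tau A^{k+l}$ for $\abs{k-l}\leq1$.

Write $\theta_{k+1}=\kappa_{k+1}(z^k-B_kz^{k-1}+\cdots)$. Then
$\kappa_k=(\ti a_0\cdots\ti a_{k-1})^{-1}$ and $B_k=\ti b_1+\dots+\ti b_k$, with $\kappa_0=1$ and
$B_0=0$. Use the same notation with stars for $\theta_k^*$. Orthogonality gives, for $k\geq1$,
\begin{gather*}
I_{k,k}=\frac{\kappa_k^*}{\kappa_k}-\frac{\kappa_k}{\kappa_k^*},\\
I_{k+1,k}=\frac{\kappa_{k+1}}{\kappa_k^*}(B_k-B_k^*),\qquad
I_{k,k+1}=\frac{\kappa_{k+1}^*}{\kappa_k}(B_k-B_k^*).
\end{gather*}
Hence $\abs{\log(\kappa_k^*/\kappa_k)}\leq\abs{I_{k,k}}$ and
$(B_k-B_k^*)^2=\ti a_ka_k^*I_{k+1,k}I_{k,k+1}$. The claim follows from $\ti b_k=B_k-B_{k-1}$,
$\ti a_k=\kappa_k/\kappa_{k+1}$, their starred versions, and
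$\abs{\ti a_k-a_k^*}\leq R\abs{\log(\ti a_k/a_k^*)}$.
\end{proof}

\begin{proposition}\label{PH}
There is $\gamma=\gamma(\fre,R)\in(0,1]$ such that
\begin{equation}\label{Dk}
D_k\leq Ce^{k/2}\eta^\gamma,\qquad k\geq0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\eta$ is smaller than a fixed constant. By \eqref{rn},
\begin{equation}\label{diff}
\abs{M-M^*}\leq\abs r\,(\abs M+\abs{M^*})\quad\text{on }\frf.
\end{equation}
Let $z$ lie in the disk $\mathcal D=\{\abs{z-6iR}\leq R\}$, and let $\Pi_z$ be the Poisson measure of
$\bbC_+$ at $z$. Its density is at most $C$, and $\Pi_z(\frf)\geq c$. A difference of Herglotz
functions belongs to the Smirnov class, so
\[
\log\abs{(M-M^*)(z)}\leq\int_\frf\log\abs r\,d\Pi_z+\int_\bbR\log(\abs M+\abs{M^*})\,d\Pi_z.
\]
Since $\abs M^{1/2}\leq\sqrt2\,\Real\sqrt{M/i}$, we have
$\int\abs M^{1/2}d\Pi_z\leq\sqrt2\,\abs{M(z)}^{1/2}\leq C$, and similarly for $M^*$. So the second
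integral is at most $C$. By Jensen's inequality, the first is at most $\Pi_z(\frf)\log(C\eta)$.
Thus $\abs{M-M^*}\leq C\eta^c$ on $\mathcal D$.

The function $M-M^*$ is analytic and bounded by $C$ on $\{\abs z\geq7R/2\}\cup\{\infty\}$. By the
two-constants theorem, $\abs{M-M^*}\leq C\eta^{\gamma_0}$ on $\abs z=4R$, for some
$\gamma_0=\gamma_0(\fre,R)\in(0,1]$. On that circle, the three-term recursion and \eqref{amin} give
$\abs{\theta_k}\leq A^k$ and $a\abs{\theta_k^*}\leq A^k$, with $A=A(\fre,R)\geq1$. By \eqref{Ikl} and
Lemma~\ref{LI}, $D_k\leq CA^{2k}\eta^{\gamma_0}$. Choose $\gamma_1\in(0,1]$ with
$A^{2\gamma_1}\leq e^{1/2}$. Since $D_k\leq(3R)^{1-\gamma_1}D_k^{\gamma_1}$, we get \eqref{Dk} with
$\gamma=\gamma_0\gamma_1$.
\end{proof}

\section{Parreau--Widom Sets}\label{s5}

Now let $\fre$ be a Parreau--Widom set. The loss in the exponent $\gamma$ came from working in
$\bbC_+$, where $\frf$ is only part of the boundary. We avoid it by working in
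$\Omega=(\bbC\cup\{\infty\})\setminus\frf$.

\begin{proposition}\label{PL}
There is $i_0=i_0(\fre)$ such that \eqref{Dk} holds with $\gamma=1$ for $\frf=\frf_i$, $i\geq i_0$.
\end{proposition}

Distinct bounded gaps of $\frf$ lie in distinct gaps of $\fre$, and $g\leq g_\fre$. Hence
$W(\frf)\leq W(\fre)$. The set $\{g_\fre<1/4\}$ is an open neighborhood of $\fre$. Fix a cycle
$\Gamma$ in it which avoids $\fre$ and winds once around each point of $\fre$. Take
$i_0>1/\dist(\Gamma,\fre)$ and $i\geq i_0$. Then $\Gamma$ avoids $\frf$ and winds once around each point
of $\frf$, so it is homologous in $\bbC\setminus\frf$ to the circle $\abs z=4R$.

Let $\omega_z$ and $g(z,w)$ be the harmonic measure and Green's function of $\Omega$. Thus
$\omega_\infty=\rho_\frf$ and $g(z,\infty)=g(z)$. If $Z\not\equiv0$ is a real rational function of $z$
and $\sqrt Q$, then $\abs Z$ is the same on both sides of $\frf$, and the Poisson--Jensen formula is
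\begin{equation}\label{PJ}
\log\abs{Z(z)}=\int_\frf\log\abs Z\,d\omega_z-\sum_{w\in\Omega}g(z,w)\ord_wZ.
\end{equation}

\begin{lemma}\label{Lgm}
If $z\in\Gamma\cup\{\abs z=4R\}\cup\{\infty\}$ and $\varphi\geq0$ is integrable on $\frf$, then
\[
\exp\int\log\varphi\,d\omega_z\leq C\int_\frf\varphi\,dx.
\]
\end{lemma}

\begin{proof}
In $\Omega$, the function $F$ has no poles, and its zeros are simple and lie at $\infty$ and at the
critical points of $g$. Apply \eqref{PJ} to $F$ and let $z\to\infty$:
\[
\int\log(\pi\rho')\,d\rho_\frf=W(\frf)-\log\ca(\frf)\leq W(\fre)-\log\ca(\fre).
\]
Harnack's inequality in the fixed domain $(\bbC\cup\{\infty\})\setminus\frf_{i_0}$ gives
$\omega_z\leq C\rho_\frf$ for the points $z$ in question. By \eqref{rholow}, $\log(\pi R\rho')\geq0$.
It follows that $\int\log\rho'\,d\omega_z\leq C$. On the other hand, Jensen's inequality gives
\[
\exp\int\log\frac\varphi{\rho'}\,d\omega_z\leq\int\frac\varphi{\rho'}\,d\omega_z
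\leq C\int_\frf\varphi\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PL}]
We split each polynomial in \eqref{Ikl} into a decaying and a growing solution, and then move the
product of the growing parts to $\Gamma$.

Write $K_n=[M_-,M_+]$, so $M_+=M$, and let $G=-1/(M_++M_-)$. With $\theta_0=0$, put
\[
u_k=\langle\delta_k,(K_n-z)^{-1}\delta_0\rangle,\qquad v_k=u_k-\theta_k,\qquad k\geq0.
\]
Both are analytic on $\bbC\setminus\frf$ and solve the eigenvalue equation of $K_n$ at the sites
$k\geq1$. Their initial values are
\begin{equation}\label{init}
u_0=v_0=G,\qquad\ti a_0u_1=-GM_+,\qquad\ti a_0v_1=GM_-.
\end{equation}
By \eqref{refl}, $v_k=-\overline{u_k}$ on $\frf$ for $k=0,1$, and hence for all $k$. In the gaps, $G$
vanishes at the poles of $M_\pm$, and no pole is common to both. So $GM_\pm$ and $GM_+M_-$ are analytic
on $\bbC\setminus\frf$. By \eqref{init} and the recursion, so are $M_+v_k$ and $M_-u_k$. At infinity,
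$u_k=O(z^{-k-1})$ and $v_k=O(z^{k-1})$.

Let hats denote the same objects for $K_{n+1}$. For $l\geq1$, put
\[
u_l^*=(z-b-\hat M_-)\,\hat u_{l-1},\qquad v_l^*=(z-b+\hat M_+)\,\hat v_{l-1}.
\]
These are analytic on $\bbC\setminus\frf$ and have equal moduli on $\frf$. At infinity,
$u_l^*=O(z^{-l})$ and $v_l^*=O(z^{l-1})$. By \eqref{Mstar}, $M^*v_l^*=-a^2\hat v_{l-1}$ is analytic on
$\bbC\setminus\frf$. By \eqref{init} for $K_{n+1}$, we have $u_1^*-v_1^*=1$ and
$a_1^*(u_2^*-v_2^*)=z-b$. So $u_l^*-v_l^*$ has the same initial values and the same recursion as
$a\theta_l^*$, and the two are equal. Thus
\begin{equation}\label{four}
a\theta_k\theta_l^*\,(M-M^*)=(u_k-v_k)(u_l^*-v_l^*)(M-M^*).
\end{equation}

Let $\abs{k-l}\leq1$, and let $Z$ be one of the four terms obtained by expanding the first two
factors on the right of \eqref{four}. On $\frf$, \eqref{diff} gives
\[
\abs Z\leq\abs r\cdot\abs{u_k}\cdot\abs{\hat u_{l-1}}\cdot\abs{x-b-\hat M_-}\cdot(\abs M+\abs{M^*}).
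\]
The functions $u_k,\hat u_{l-1},M,M^*$ are Cauchy transforms of measures of total variation at most
$C$. So is $z-b-\hat M_-$, up to an additive constant of modulus at most $2R$. Apply Lemma~\ref{Lgm} to
$\abs r$ and to the square root of each of the other four factors, and use \eqref{Kol}. This yields
\begin{equation}\label{gmZ}
\exp\int\log\abs Z\,d\omega_z\leq C\eta,\qquad z\in\Gamma\cup\{\abs z=4R\}.
\end{equation}

The term $Z=v_kv_l^*(M-M^*)$ is analytic on $\bbC\setminus\frf$, because $Mv_k$ and $M^*v_l^*$ are. Its
pole at infinity has order at most $k+l$. By \eqref{PJ} and \eqref{gmZ},
$\abs Z\leq C\eta e^{(k+l)/4}$ on $\Gamma$. Its integral over $\abs z=4R$ equals its integral over
$\Gamma$, and so has modulus at most $C\eta e^{(k+l)/4}$.

The other three terms are bounded at infinity, since $\abs{k-l}\leq1$. Their poles in $\Omega$ are
simple, and are poles of $M$ or $M^*$. The function $M$ has at most one pole in each bounded gap and
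none elsewhere. The poles of $M^*$ are the zeros of $z-b+\hat M_+$, which is increasing between its
poles. So $M^*$ has at most two poles in each bounded gap and one in each unbounded gap, all in
$[-3R,3R]$. For such a pole $w$ and $\abs z=4R$, Harnack's inequality outside $[-3R,3R]$ gives
$g(z,w)\leq Cg(\infty,w)=Cg(w)$. The poles therefore contribute at most
\[
C\Bigl(3W(\fre)+2\max_{[-3R,3R]}g_\fre\Bigr)\leq C
\]
to \eqref{PJ}. By \eqref{gmZ}, these three terms are bounded by $C\eta$ on $\abs z=4R$.

Altogether, $a\abs{I_{k,l}}\leq C\eta e^{(k+l)/4}$. Lemma~\ref{LI} with $A=e^{1/4}$ completes the proof.
\end{proof}

\section{The Ces\`aro--Nevai Class}\label{s6}

We now combine the estimates to prove the results of Section~\ref{s1}.

\begin{proof}[Proof of Theorem~\ref{T4}]
Take $\gamma$ from Proposition~\ref{PH}. In the Parreau--Widom case, take instead $\gamma=1$ and
$i\geq i_0$, as in Proposition~\ref{PL}. Put $q=2/\gamma$.

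Let $m\geq2$. At all indices $j\geq m$, the parameters of $J^{(m-1)}$ are those of a shift of
$K_{m-1}$, which lies in $\calT_\frf$. At index $j$, the parameters of $J^{(j+1)}$ are those of $J$.
Passing from $J^{(m-1)}$ to $J^{(j+1)}$ one step at a time and using \eqref{Dk}, we get
\[
d_m(J,\calT_\frf)\leq C\sum_{j\geq m}e^{-(j-m)}\sum_{n=m-1}^je^{(j-n)/2}\eta_n^\gamma
\leq C\sum_{n\geq m-1}e^{-(n-m)}\eta_n^\gamma.
\]
By H\"older's inequality, $d_m(J,\calT_\frf)^q\leq C\sum_{n\geq m-1}e^{-(n-m)}\eta_n^2$. Sum over
$2\leq m\leq N$, using $\eta_n\leq2R$ for $n\geq N$. Since also $d_1\leq C$, Proposition~\ref{Psum}
gives
\[
\sum_{m=1}^Nd_m(J,\calT_\frf)^q\leq C+C\sum_{n=1}^{N-1}\eta_n^2\leq C\,(1+L_N(J,\frf)).
\]
Finally, let $i\to\infty$. As $\frf_i\downarrow\fre$ and $g_{\frf_i}\leq g_\fre$, we have
$\limsup_iL_N(J,\frf_i)\leq L_N(J,\fre)$. So Lemma~\ref{Llim} yields \eqref{gen}.
\end{proof}

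\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{gen} and H\"older's inequality, it suffices to show that $L_N(J,\fre)=o(N)$. For regular $J$,
the measures $\nu_N=N^{-1}\sum_j\delta_{x_j^{(N)}}$ converge weakly to $\rho_\fre$ \cite{StT,Sim07}.
The function $g_\fre$ is upper semicontinuous. It vanishes on $\fre$ outside a polar set, hence
$\rho_\fre$-a.e.\ and Lebesgue a.e.\ on $\fre$. Therefore
\[
\limsup_{N\to\infty}\int g_\fre\,d\nu_N\leq\int g_\fre\,d\rho_\fre=0.
\]
Moreover,
\[
\frac1N\log\abs{p_N(x)}=\int\log\abs{x-t}\,d\nu_N(t)-\frac1N\log(a_1\cdots a_N)
\]
is uniformly bounded above on $\fre$, and its upper limit is at most $g_\fre(x)$. By dominated
convergence, $N^{-1}\int_\fre\log_+\abs{p_N}\,dx\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T4}, we need only bound the integral in $L_N(J,\fre)$. Let $J_N$ be the upper left
$N\times N$ block of $J$. Cramer's rule gives $1/(a_Np_N)=\langle\delta_N,(z-J_N)^{-1}\delta_1\rangle$,
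so $\int_{-R}^R\abs{p_N}^{-1/2}dx\leq C$ by \eqref{Kol}. Lemma~\ref{Lgm}, with $z=\infty$ and
$\varphi=1+\abs{p_N}^{-1/2}$, shows that $\int\log_+(1/\abs{p_N})\,d\rho_\frf\leq C$. Hence, by
\eqref{rholow},
\begin{align*}
\frac1{\pi R}\int_\fre\log_+\abs{p_N}\,dx&\leq C+\int\log\abs{p_N}\,d\rho_\frf\\
&=C+\log\frac{\ca(\frf)^N}{a_1\cdots a_N}+\sum_jg_\frf(x_j^{(N)}).
\end{align*}
Now use $g_\frf\leq g_\fre$ and $\ca(\frf_i)\to\ca(\fre)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
There is a point of $\sigma(J)$ strictly between any two consecutive zeros of $p_N$, and there is one
beyond each extreme zero. Split each bounded gap of $\fre$ at the maximum of $g_\fre$. In each half,
every zero except the one nearest the maximum is separated from the next zero toward the maximum by
an eigenvalue, at which $g_\fre$ is larger. In the unbounded gaps, every zero has such an eigenvalue on
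its outer side. These eigenvalues are distinct, so
\[
\sum_jg_\fre(x_j^{(N)})\leq2W(\fre)+\sum_{E\in\sigma(J)\setminus\fre}g_\fre(E).
\]
Insert this in \eqref{main}. For \eqref{l2}, let $N\to\infty$ along a subsequence on which
$a_1\cdots a_N/\ca(\fre)^N$ is bounded away from zero.
\end{proof}

We close with the example behind Remark~1. Let $\fre=[-2,2]$, so that $\ca(\fre)=1$ and $\calT_\fre$
consists of the free matrix. Given any $\varepsilon_n\in[0,\frac12]$, $n\geq0$, put
$t_n=(-1)^n\varepsilon_n$ and, as in the theory of chain sequences,
\[
b_n=0,\qquad a_n^2=(1-t_{n-1})(1+t_n).
\]
Summing the inequalities
$2a_n\abs{\psi_n\psi_{n+1}}\leq(1-t_{n-1})\abs{\psi_n}^2+(1+t_n)\abs{\psi_{n+1}}^2$ shows that
$\norm J\leq2$. So the last sum in \eqref{main} vanishes. Also,
\[
(a_1\cdots a_N)^2=(1-t_0)(1+t_N)\prod_{n=1}^{N-1}(1-\varepsilon_n^2),
\]
so the bracket in \eqref{main} is comparable to $1+\sum_{n\leq N}\varepsilon_n^2$. On the other hand,
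$\abs{a_m^2-1}\geq\varepsilon_m$, and thus $d_m(J,\calT_\fre)\geq\varepsilon_m/3$. Whenever
$\sum\varepsilon_n^2=\infty$, the two sides of \eqref{main} therefore grow at the same rate. Taking
$\{\varepsilon_n\}$ in $\ell^2$ but in no $\ell^p$ with $p<2$ shows that the power $2$ cannot be lowered
in \eqref{main} or \eqref{l2}.

\begin{thebibliography}{99}

\bibitem{Chr12} J.~S. Christiansen, \emph{Szeg\H{o}'s theorem on Parreau--Widom sets},
Adv. Math. \textbf{229} (2012), 1180--1204.

\bibitem{Chr19} J.~S. Christiansen, \emph{Dynamics in the Szeg\H{o} class and polynomial asymptotics},
J. Anal. Math. \textbf{137} (2019); arXiv:1602.04033.

\bibitem{DKS} D. Damanik, R. Killip, and B. Simon, \emph{Perturbations of orthogonal polynomials with
periodic recursion coefficients}, Ann. of Math. \textbf{171} (2010), 1931--2010.

\bibitem{ELY} B. Eichinger, M. Luki\'c, and G. Young, \emph{Orthogonal rational functions with real
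poles, root asymptotics, and GMP matrices}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023);
arXiv:2008.11884.

\bibitem{Gar} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{KS} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices and their applications to
spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{Kr} H. Kr\"uger, \emph{Probabilistic averages of Jacobi operators},
Comm. Math. Phys. \textbf{295} (2010); arXiv:0904.4226.

\bibitem{PY} F. Peherstorfer and P. Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on
a homogeneous set}, J. Anal. Math. \textbf{89} (2003), 113--154.

\bibitem{PR} A. Poltoratski and C. Remling, \emph{Approximation results for reflectionless Jacobi
matrices}, Int. Math. Res. Not. (2011); arXiv:1005.2149.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

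\bibitem{Rem} C. Remling, \emph{The absolutely continuous spectrum of Jacobi matrices},
Ann. of Math. \textbf{174} (2011), 125--171.

\bibitem{Sim07} B. Simon, \emph{Equilibrium measures and capacities in spectral theory},
Inverse Probl. Imaging \textbf{1} (2007), 713--772.

\bibitem{Sim09} B. Simon, \emph{Regularity and the Ces\`aro--Nevai class},
J. Approx. Theory \textbf{156} (2009); arXiv:0711.2695.

\bibitem{SY} M. Sodin and P. Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous
spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions},
J. Geom. Anal. \textbf{7} (1997), 387--435.

\bibitem{StT} H. Stahl and V. Totik, \emph{General Orthogonal Polynomials}, Cambridge Univ. Press, 1992.

\bibitem{Tes} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices},
Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.

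\bibitem{Yud} P. Yuditskii, \emph{Killip--Simon problem and Jacobi flow on GMP matrices},
Adv. Math. \textbf{323} (2018); arXiv:1505.00972.

\end{thebibliography}

\end{document}
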